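\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Exact distances and quadratic bounds]{Reed--Solomon codes near the covering radius: exact distances and quadratic bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
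\keywords{Reed--Solomon codes, deep holes, error distance, character sums, hyperovals}
\subjclass[2020]{Primary 94B05; Secondary 11T24, 11T71, 51E21}

\begin{document}
\begin{abstract}
We classify the words that lie almost as far as possible from a
Reed--Solomon code of length $n$ and dimension $k$ over $\F_q$.
For the full-length code and
$r\le c_\varepsilon\min\{q^{1/2-\varepsilon},k/\log^2q,q-k\}$, every word
at distance greater than $q-k-r$ is given by a rational function with
denominator of degree at most $r$, and this degree determines the
distance. The recently proved Cheng--Murray conjecture concerns $r=1$.
The result persists for evaluation sets of any fixed density above $1/2$
and, with $r+1$ in place of $r$ for the degree, for all evaluation sets of
size at least $C_\varepsilon rq^{1/2+\varepsilon}$. Both thresholds are
essentially sharp. For large $q$ we deduce the Wu--Hong classification of
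deep holes on $\F_q^\times$. In dimension two and characteristic two, we
classify the deep holes of degree $m+2$ for $m\not\equiv2\pmod4$ and
$q>8m^2$. This is within a factor $16$ of the best possible bound; the
previous bound was quartic. The proofs are not computer-assisted.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $q$ be a prime power, and let $\cP_j$ be the space of polynomials over
$\F_q$ of degree at most $j$. We regard its members as binary forms of
degree $j$, so that the value of $P\in\cP_j$ at $\infty$ is its coefficient
of $X^j$. For $D\subseteq\F_q\cup\{\infty\}$ of size $n$ and $1\le k<n$, put
\[
 \RS(D,k):=\{(g(x))_{x\in D}:g\in\cP_{k-1}\}.
\]
Write $\dist(u)$ for the Hamming distance of a word $u$ from this code.
Interpolation gives $\dist(u)\le n-k$, and the words of largest distance are
the \emph{deep holes}. In the full-length case $D=\F_q$, we denote by $f_u$
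the polynomial of degree less than $q$ that represents $u$.

The \emph{rank} $\rho(u)$ is the least $j\ge0$ for which there are
$0\ne B\in\cP_j$ and $A\in\cP_{k+j-1}$ with
\begin{equation}\label{eq:key}
 B(x)u(x)=A(x)\qquad(x\in D).
\end{equation}
This is the key equation of Welch--Berlekamp decoding, and $\rho(u)$ can be
computed by linear algebra. Our main theorem shows that the rank also
governs the largest distances. Throughout, $\log$ is the natural logarithm.

\begin{theorem}[Uniform bounds and exact distances]\label{thm:main}
Let $u$ be a received word for $\RS(D,k)$. In parts (1) and (2), let
$r,t\ge1$ be integers, put $\Delta:=2500\,t^2rq^{1/2+1/t}\log q$, and assume
\begin{equation}\label{eq:hyp}
 n\ge\Delta,\qquad k\ge1000\,t^3r\log^2q,\qquad n-k\ge14\,t^2r.
\end{equation}
\begin{enumerate}[label=(\arabic*),leftmargin=2.2em]
\item \emph{Arbitrary evaluation sets.} If $\rho(u)\ge r+2$, then
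\begin{equation}\label{eq:bound}
 \dist(u)\le n-k-r.
\end{equation}
\item \emph{Exact distances.} If $n\ge q/2+\Delta$, then \eqref{eq:bound}
holds whenever $\rho(u)\ge r+1$. Moreover, for $1\le j\le r$,
\[
 \dist(u)=n-k+1-j\quad\Longleftrightarrow\quad
 \rho(u)=j\ \text{ and }\ \dist(u)\ne j.
\]
\item \emph{Deep holes in every dimension.} Suppose that $q\ge10^{22}$,
$D\subseteq\F_q$, $n\ge q-\sqrt q/5$ and $2\le k\le n-2$. For even $q$,
suppose also that $k\notin\{2,n-3\}$. Then the deep holes are exactly the words
\begin{equation}\label{eq:standard}
 aX^k+g(X),\qquad \frac a{X-b}+g(X)
 \qquad(a\in\F_q^\times,\ b\in\F_q\setminus D,\ g\in\cP_{k-1}).
\end{equation}
\end{enumerate}
\end{theorem}

The condition $\dist(u)\ne j$ in part (2) only discards codewords altered in
$j$ places. For $D=\F_q$ and $\deg f_u=k+m$, the hypotheses of part (2) give
\begin{equation}\label{eq:poly}
 q-k-m\le\dist(u)\le q-k-\min\{m,\ q-k-m-1,\ r\},
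\end{equation}
with no restriction on $m\ge0$. For fixed $\varepsilon>0$ one may take any
$r\le c_\varepsilon\min\{q^{1/2-\varepsilon},k/\log^2q,q-k\}$ here.

Our second theorem concerns dimension two in characteristic two, where the
deep holes are the $o$-polynomials up to scaling and linear terms.

\begin{theorem}[Quadratic bounds for $k=2$]\label{thm:two}
Let $q=2^e$, $D=\F_q$, $k=2$, and $\deg f_u=m+2$ with $3\le m\le q-3$.
\begin{enumerate}[label=(\arabic*),leftmargin=2.2em]
\item \emph{Classification.} Suppose $m\not\equiv2\pmod4$ and $q>8m^2$.
Then $u$ is a deep hole if and only if $m=4$, $e$ is odd, and
$f_u=a(X+b)^6+g$ with $a\ne0$ and $g\in\cP_1$. For even $e$, the condition
$q>m^2/2$ suffices.
\item \emph{Almost all degrees.} Let $w\ge1$ be an integer. For all $m$
outside a set of upper density at most $17(3/4)^w$, the word $u$ is not a
deep hole when $q\ge4^{2w+1}m^2$.
\item \emph{Sharpness.} If $e\ge5$ is odd and $m=2^{(e+1)/2}$, so that
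$q=m^2/2$, then $X^{m+2}$ is a deep hole.
\end{enumerate}
\end{theorem}

Cheng and Murray~\cite{CM} conjectured that the deep holes of the
full-length code are the words of degree $k$. Fan~\cite[Theorem~1.1]{Fan}
proved $\dist(u)\le q-k-1$ for $\deg f_u=k+m$, $m\ge3$ and $k\ge3$, provided
that $\sqrt q\ge12(m+1)\log(2m+2)$. He also classified the deep holes of
degree $k+m$ for every $k\ge2$ when $q>16(m+2)^4$ or $m\le7$. Chen and
Huang~\cite{CH} settled the conjecture for $q>19683$, and Fang~\cite{Fang}
settled it for all $q$, apart from the known exceptions $k=2$ and $k=q-3$ in
characteristic two.

We improve on these results in three respects. First,
\eqref{eq:bound} and \eqref{eq:poly} replace the saving of $1$ by a saving
that can approach $\sqrt q$. Second, the evaluation set is no longer the
whole field. Third, Fang's theorem, Segre's oval theorem and
Theorem~\ref{thm:two} together give Fan's classification, for every $k$ and
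every $m\not\equiv2\pmod4$, under $q>8m^2$. Fan's quartic condition comes
from Caullery and Schmidt~\cite{CS}, and it is not improved in \cite{CH} or
\cite{Fang}. For $D=\F_q$ and $r=1$, Theorem~\ref{thm:main} adds nothing to
Fang's theorem.

Exact distances were already known for polynomials and rational functions
of small degree, by character sums; see Li--Wan~\cite{LW,LW2},
Zhu--Wan~\cite{ZW} and Gao--Li~\cite{GL}. The new point is that no assumption
is made on the word. For arbitrary $D$, Zhuang--Cheng--Li~\cite{ZCL} (over
prime fields) and Kaipa~\cite{Kaipa} classified the deep holes when
$k\ge\lfloor(q-1)/2\rfloor$; Theorem~\ref{thm:main} reaches dimensions of
order $\log^2q$. For $D=\F_q^\times$, the list \eqref{eq:standard} is the one
conjectured by Wu and Hong~\cite{WH}. Over $\mathbb C$, the analogue of
part (2) is the description of the ranks of binary forms due to Sylvester
and Comas--Seiguer~\cite{CoSe}.

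The proof of Theorem~\ref{thm:main} separates large and small ranks. For
large rank we construct one small set of points on which all words of large
rank can be tested. The idea of such a test set goes back to Storme's almost
complete subsets of a conic~\cite{Storme}, and restrictions of the syndrome
are also used in \cite{SR,Kaipa,CH,Fang}. Those arguments use syndromes of
degree at most four. We let the degree grow, and a moment estimate then
produces a test set of size $O_t(r\log^2q)$. For small rank we follow the
multiplicative-character method of Cheng and Wan~\cite{CW}, and add a large
sieve inequality to handle arbitrary $D$. Theorem~\ref{thm:two} rests on
Glynn's criterion~\cite{Glynn}, which has been applied to monomials by
Cherowitzo and Storme~\cite{ChSt} among others. We use only instances of the
criterion that involve the leading coefficient alone.

Section~\ref{sec:criterion} expresses agreement in terms of syndromes.
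Sections~\ref{sec:large} and~\ref{sec:small} treat large and small ranks,
and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:two} proves Theorem~\ref{thm:two}.
Section~\ref{sec:limits} tests the sharpness of the hypotheses and states
what remains unproved.

\section{An agreement criterion from syndromes}\label{sec:criterion}
Put $P_x=X-x$ for $x\in\F_q$ and $P_\infty=1$, all regarded as members of
$\cP_1$, and put $P_T=\prod_{x\in T}P_x\in\cP_{|T|}$. A projective change of
variable, with the corresponding rescaling of coordinates, preserves both
distance and rank.

\begin{lemma}[Rank and distance]\label{lem:dichotomy}
Either $\dist(u)=\rho(u)$ or $\dist(u)\ge n-k+1-\rho(u)$.
\end{lemma}
\begin{proof}
Let $g$ be a nearest codeword, differing from $u$ on $T$. The pair
$(A,B)=(P_Tg,P_T)$ shows that $\rho(u)\le\dist(u)$. Now take $A,B$ in
\eqref{eq:key} with $j=\rho(u)$. The form $A-gB$ vanishes on $D\setminus T$.
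If it is nonzero, then $n-|T|\le k+j-1$. If it is zero, then $B$ vanishes on
$T$, so $|T|\le j$.
\end{proof}

Let $E\subseteq D$ have size $k+R$, where $R\ge1$. The evaluations at the
points of $E$ satisfy a linear relation $\sum_{x\in E}v_xP(x)=0$ on
$\cP_{|E|-2}$, and every $v_x$ is nonzero. The \emph{syndrome} of $u$ on $E$
is the linear form
\[
 \Lambda_E(P):=\sum_{x\in E}v_xu(x)P(x)\qquad(P\in\cP_{R-1}).
\]

\begin{lemma}[Agreement criterion]\label{lem:criterion}
\leavevmode
\begin{enumerate}[label=(\arabic*),leftmargin=2.2em]
\item Let $B\in\cP_j$ with $j<R$. Then $Bu$ coincides on $E$ with a member
of $\cP_{k+j-1}$ if and only if $\Lambda_E(B\cP_{R-1-j})=0$.
\item Let $r\ge1$. If $T\subseteq E$ has size $R-r$ and
$\Lambda_E(P_T\cP_{r-1})=0$, then $\dist(u)\le n-k-r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vectors $(v_xP(x))_{x\in E}$ with $P\in\cP_{R-1-j}$ are orthogonal to
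$\RS(E,k+j)$, and by dimension they form its dual code. This proves (1). In
(2), we obtain $P_Tu=A$ on $E$ with $A\in\cP_{k+|T|-1}$. Since $A$ vanishes
on $T$, we have $A=P_Tg$ with $g\in\cP_{k-1}$. Thus $u=g$ at the $k+r$ points
of $E\setminus T$.
\end{proof}

\begin{lemma}[Restriction without loss of rank]\label{lem:restrict}
Suppose that $\rho(u)>h$, $r\ge1$ and $n\ge k+2h+r$. Every $W\subseteq D$
with $|W|\le k+h$ lies in a set $E\subseteq D$ of size $k+2h+r$ such that
$\Lambda_E(B\cP_{h+r-1})\ne0$ for all $0\ne B\in\cP_h$.
\end{lemma}
\begin{proof}
Consider the linear forms $(A,B)\mapsto A(x)-B(x)u(x)$, $x\in D$, on the
space $\cP_{k+h-1}\oplus\cP_h$ of dimension $k+2h+1$. Since $\rho(u)>h$, a
common zero has $B=0$, and then $A=0$. Hence these forms span the dual space.
Those indexed by $W$ are independent, as one sees by setting $B=0$. Extend
them to a basis indexed by points of $D$, and add $r-1$ further points to
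obtain $E$. Lemma~\ref{lem:criterion}~(1) gives the assertion.
\end{proof}

\section{Words of large rank}\label{sec:large}
Assume \eqref{eq:hyp}. Then $q>10^6$, so $\kappa:=\lceil\log_2q\rceil$
satisfies $20\le\kappa\le2\log q$. Put
\begin{equation}\label{eq:h}
 N:=\lceil q^{1/2+1/t}\rceil,\qquad
 h:=\begin{cases}2tr,&k\ge n/2,\\ 2tr\kappa,&k<n/2.\end{cases}
\end{equation}
We have $2hN\le16trq^{1/2+1/t}\log q\le n/2$. In particular $N\le q$, and
$n-k\ge2h+r$ in both cases. Fix a nontrivial additive character $\psi$ of
$\F_q$. We need the classical estimate for bilinear sums.

\begin{lemma}[Bilinear sums]\label{lem:bilinear}
Let $\phi$ be a symmetric bilinear form on $\F_q^{a}$ with kernel of
dimension at most $c$. Let $Y,Z$ be independent and uniformly distributed
on subsets of sizes $M_1,M_2$. Then
\[
 |\E\,\psi(\phi(Y,Z))|^2\le q^{a+c}/(M_1M_2).
\]
\end{lemma}
\begin{proof}
By Cauchy--Schwarz the left side is at most
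$M_2^{-1}\sum_{z\in\F_q^a}|\E\,\psi(\phi(Y,z))|^2$. The sum equals
$q^a\Pr[Y-Y'\in\ker\phi]\le q^{a+c}/M_1$, where $Y'$ is an independent copy
of $Y$.
\end{proof}

Call a linear form $\lambda$ on $\cP_{2h}$ \emph{admissible} if the bilinear
form $(Y,Z)\mapsto\lambda(YZ)$ on $\cP_h$ has kernel of dimension at most
$r-1$. Fix pairwise disjoint sets $D_1,\ldots,D_{2h}\subseteq D$ of size $N$.
An \emph{array of length $\ell$} consists of points $w_{i,j}\in D_i$ for
$1\le i\le2h$ and $1\le j\le\ell$, with repetitions allowed. Each
$\mathbf j\in\{1,\ldots,\ell\}^{2h}$ selects a set
$T(\mathbf j)=\{w_{i,j_i}:1\le i\le2h\}$ of $2h$ distinct points. Define
\[
 \beta(\lambda):=\ell^{-2h}\sum_{\mathbf j}
 \psi\bigl(\lambda(P_{T(\mathbf j)})\bigr).
\]

\begin{lemma}[A small test array]\label{lem:array}
There is an array with $2h\ell\le k$ such that $|\beta(\lambda)|\le q^{-r}$
for every admissible $\lambda$.
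\end{lemma}
\begin{proof}
Suppose first that $k\ge n/2$. Take $\ell=N$ and list each $D_i$ once. Write
$P_{T(\mathbf j)}=YZ$, where $Y$ is the product of the first $h$ factors.
For uniform $\mathbf j$, the forms $Y,Z\in\cP_h$ are independent, and each
is uniform on a set of size $N^h$. Lemma~\ref{lem:bilinear} gives
$|\beta(\lambda)|\le q^{(h+r)/2}N^{-h}\le q^{r/2-h/t}\le q^{-r}$.

Now let $k<n/2$, and put
\[
 \mu:=2t\kappa+1,\qquad \ell:=24t\mu,\qquad z_0:=2\mu h/t=4\mu r\kappa.
\]
Then $2h\ell\le202\,t^3r\kappa^2\le k$. Choose the entries $w_{i,j}\in D_i$
independently and uniformly, and fix an admissible $\lambda$. Expanding the
power shows that $\E|\beta(\lambda)|^{2\mu}$ is the average, over all index
systems $(j_{a,i})_{a\le2\mu,\,i\le2h}$, of
\begin{equation}\label{eq:moment}
 \E\,\psi\Bigl(\sum_{a=1}^{2\mu}(-1)^a\lambda(Y_aZ_a)\Bigr),\qquad
 Y_a=\prod_{i\le h}P_{w_{i,j_{a,i}}},\quad
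 Z_a=\prod_{i>h}P_{w_{i,j_{a,i}}}.
\end{equation}
Call $(a,i)$ a \emph{repeat} if $j_{a,i}=j_{a',i}$ for some $a'<a$, and let
$z$ be the number of repeats.

For a fixed index system, the tuples $(Y_a)_a$ and $(Z_a)_a$ are independent.
Since the $D_i$ are disjoint, each tuple determines the entries used in it.
The tuples are therefore uniform on sets whose sizes have product
$N^{4\mu h-z}$. The phase in \eqref{eq:moment} is a symmetric bilinear form
on $(\cP_h)^{2\mu}$ with kernel of dimension at most $2\mu(r-1)$. If
$z\le z_0$, Lemma~\ref{lem:bilinear} and $q^{1/2+1/t}\le N\le q$ bound the
absolute value of \eqref{eq:moment} by
\[
 q^{\mu(h+r)}N^{-2\mu h+z/2}\le q^{\mu r-2\mu h/t+z_0/2}
 =q^{\mu r-2\mu r\kappa}\le q^{-4\mu r}.
\]
In a uniformly random index system, each pair is a repeat with probability
at most $2\mu/\ell$, whatever the indices with smaller $a$ or different $i$
are. Using $\binom xy\le(3x/y)^y$, we get
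\[
 \Pr[z\ge z_0]\le\binom{4\mu h}{z_0}\Bigl(\frac{2\mu}\ell\Bigr)^{z_0}
 \le\Bigl(\frac{12t\mu}\ell\Bigr)^{z_0}=2^{-z_0}\le q^{-4\mu r}.
\]
Thus $\E|\beta(\lambda)|^{2\mu}\le2q^{-4\mu r}$, and Markov's inequality gives
\[
 \Pr\bigl[|\beta(\lambda)|>q^{-r}\bigr]\le2q^{-2\mu r}\le2q^{-2h-2}.
\]
There are at most $q^{2h+1}$ forms $\lambda$, so some array works for all of
them.
\end{proof}

\begin{proposition}[Agreement for large rank]\label{prop:large}
Under \eqref{eq:hyp}, every word with $\rho(u)>h$ satisfies \eqref{eq:bound}.
\end{proposition}
\begin{proof}
Let $W$ be the set of entries of the array in Lemma~\ref{lem:array}, and
take $E\supseteq W$ from Lemma~\ref{lem:restrict}. The syndrome
$\Lambda=\Lambda_E$ is defined on $\cP_{2h+r-1}$, and
$Y\mapsto\Lambda(Y\,\cdot\,)$ embeds $\cP_h$ in the dual of $\cP_{h+r-1}$.
For $0\ne G\in\cP_{r-1}$, the subspace $G\cP_h$ has codimension $r-1$ in
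$\cP_{h+r-1}$. Hence $\lambda_G:=\Lambda(G\,\cdot\,)$ is admissible. By
orthogonality of characters, the proportion of $\mathbf j$ with
$\Lambda(P_{T(\mathbf j)}\cP_{r-1})=0$ is
\[
 q^{-r}\sum_{G\in\cP_{r-1}}\beta(\lambda_G)
 \ge q^{-r}\bigl(1-(q^r-1)q^{-r}\bigr)>0.
\]
Now apply Lemma~\ref{lem:criterion}~(2) with $R=2h+r$.
\end{proof}

\section{Words of small rank}\label{sec:small}
In this section $\rho\ge2$ and $t\ge1$ are integers, and we assume
\begin{equation}\label{eq:theta}
 n\ge\Theta:=500\,t(\rho+\log q)q^{1/2+1/t}.
\end{equation}
Let $B$ be a monic polynomial of degree $\rho$, and put
\[
 \mathcal A:=\F_q[X]/(B),\quad \Gamma:=\mathcal A^\times/\F_q^\times,\quad
 U:=\{x\in\F_q:B(x)\ne0\},\quad D':=D\cap U.
\]
Then $|\Gamma|\le q^\rho$, $|U|\ge q/2$, and
$n':=|D'|\ge n-\rho-1\ge n-\Theta/2$. For $x\in U$ and $S\subseteq U$, let
$[x]$ and $[S]$ be the classes of $P_x$ and $P_S$ in $\Gamma$. Weil's bound,
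in the form given in \cite[Theorem~2.1]{Wan}, states that
\begin{equation}\label{eq:weil}
 \Bigl|\sum_{x\in U}\chi([x])\Bigr|\le(\rho-1)\sqrt q
\end{equation}
for every nontrivial character $\chi$ of $\Gamma$.

\begin{lemma}[Products of distinct linear factors]\label{lem:products}
Let $5t\rho\le s\le n'/2$, $\gamma\in\Gamma$ and $\epsilon\in\{-1,0,1\}$. If
$\epsilon=0$, assume that $n\ge q/2+\Theta$. Then $[S][y]^\epsilon=\gamma$
for some $s$-subset $S\subseteq D'$ and some $y\in U$.
\end{lemma}
\begin{proof}
For $F\subseteq U$, write $\widehat F(\chi)=|F|^{-1}\sum_{x\in F}\chi([x])$.
Put
\[
 \delta:=q^{-1/(2t)},\qquad \eta:=\Theta/q\le2,\qquad j:=4t\rho+2\le5t\rho,
 \qquad \cL:=\{\chi:|\widehat{D'}(\chi)|\ge\delta/2\}.
\]

We first bound $\cL$ by the large sieve argument of Hal\'asz and Montgomery.
The Gram matrix of the vectors $(\chi([x]))_{x\in U}$, $\chi\in\cL$, has
diagonal entries at most $q$. By \eqref{eq:weil}, its largest eigenvalue is
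at most $q+|\cL|\rho\sqrt q$. Pairing these vectors with the indicator
function of $D'$ gives
\begin{equation}\label{eq:sieve}
 \sum_{\chi\in\cL}|\widehat{D'}(\chi)|^2\le\frac{q+|\cL|\rho\sqrt q}{n'}.
\end{equation}
Since $\delta^2n'/4\ge\delta^2n/8\ge2\rho\sqrt q$, it follows that
\begin{equation}\label{eq:L}
 |\cL|\le16q^{1+1/t}/n.
\end{equation}

Next choose $F\subseteq D'$ uniformly among the subsets of size
$\lceil n'/2\rceil\ge n/4$, and put $\xi:=6\sqrt{\rho\log q/n}$. By
\eqref{eq:theta}, $\xi\le\delta/2$. Hoeffding's inequality for sampling
without replacement~\cite{Hoeffding}, applied to real and imaginary parts,
gives
\[
 \Pr\bigl[|\widehat F(\chi)-\widehat{D'}(\chi)|>\xi\bigr]
 \le4\exp(-n\xi^2/16)<q^{-\rho}.
\]
We may thus fix $F$ with $|\widehat F-\widehat{D'}|\le\xi$ for all
characters. In particular,
\begin{equation}\label{eq:tail}
 \sum_{\chi\notin\cL}|\widehat F(\chi)|^{j-2}\le q^\rho\delta^{4t\rho}\le q^{-2}.
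\end{equation}

Fix $s-j$ points of $D'\setminus F$ as part of $S$. It remains to show that
every $\gamma'\in\Gamma$ equals $[x_1]\cdots[x_j][y]^\epsilon$ with distinct
$x_i\in F$. Choose $x_1,\ldots,x_j\in F$ and $y\in U$ independently and
uniformly, and put
\[
 \sigma:=\sum_{\chi\ne1}|\widehat F(\chi)|^{j-2}\,|\widehat U(\chi)|^{|\epsilon|}.
\]
By Fourier inversion, for $i=j-2$ and $i=j$, the product
$[x_1]\cdots[x_i][y]^\epsilon$ takes each value with probability between
$(1-\sigma)/|\Gamma|$ and $(1+\sigma)/|\Gamma|$. For $a\ne b$, conditioning on
$x_a$ and $x_b$ shows that the full product equals $\gamma'$ and $x_a=x_b$
with probability at most $(1+\sigma)/(|F||\Gamma|)$. Hence it suffices to
prove that
\begin{equation}\label{eq:goal}
 \sigma+4j^2/n<1.
\end{equation}
Since $t\rho\le\Theta/(500\sqrt q)$ and $\Theta\le n$, we have
$4j^2/n\le100t^2\rho^2/n\le\eta/500$.

If $\epsilon\ne0$, then $|\widehat U(\chi)|\le2\rho/\sqrt q$ for $\chi\ne1$.
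By \eqref{eq:L} and \eqref{eq:tail},
$\sigma\le32\rho q^{1/2+1/t}/n+q^{-2}<1/2$, and \eqref{eq:goal} follows.

If $\epsilon=0$, then $q\ge n'\ge(1+\eta)q/2$. Thus $\eta\le1$,
$q/n'-1\le1-\eta$ and $|\cL|\le32q^{1/t}$. For $\chi\in\cL$ we use
$|\widehat F|^{j-2}\le|\widehat F|^2\le|\widehat{D'}|^2+2\xi$. Removing the
trivial character from \eqref{eq:sieve}, we obtain
\begin{align*}
 \sigma&\le\frac q{n'}-1+\frac{|\cL|\rho\sqrt q}{n'}+2\xi|\cL|+q^{-2}\\
 &\le1-\eta+\bigl(64\rho+384\sqrt{2\rho\log q}+1\bigr)q^{1/t-1/2}
 \le1-\eta+\frac{337}{500}\eta.
\end{align*}
The last step uses $2\sqrt{\rho\log q}\le\rho+\log q$. Again
\eqref{eq:goal} follows.
\end{proof}

\begin{proposition}[Agreement for small rank]\label{prop:small}
Let $\rho(u)=\rho\ge2$. Assume \eqref{eq:theta} and
$\min\{k,n-k\}\ge7t\rho$. Then $\dist(u)\le n-k-\rho+2$. If
$n\ge q/2+\Theta$, then $\dist(u)\le n-k-\rho+1$.
\end{proposition}
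\begin{proof}
Take $B$ in \eqref{eq:key} with $j=\rho$. Since $\rho\le q$, a projective
change of variable allows us to assume that $B$ is monic of degree $\rho$.
Put $R=n-k$. By Lemma~\ref{lem:criterion}~(1), the syndrome $\Lambda_D$
factors through the surjection $\cP_{R-1}\to\mathcal A$.

For $a\in\mathcal A$, let $\tau(a)$ be the coefficient of $X^{\rho-1}$ in its
reduced representative. The pairing $\tau(ab)$ is nondegenerate, so
$\Lambda_D(P)=\tau(\alpha P)$ for some $\alpha\in\mathcal A$. This $\alpha$
is a unit. Otherwise $\alpha B_1=0$ for a proper divisor $B_1$ of $B$, and
Lemma~\ref{lem:criterion}~(1) would give $\rho(u)\le\deg B_1<\rho$.

Take $\epsilon=1$ for the first assertion and $\epsilon=0$ for the second.
Put $r'=\rho-1-\epsilon$; we may assume $r'\ge1$. We claim that there are
$T\subseteq D'$ of size $R-r'$ and $y\in U$ with $[\alpha][T]=[y]^\epsilon$.
Both $R-r'$ and $n'-(R-r')\ge k-\rho-1$ are at least $5t\rho$, and one of
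them is at most $n'/2$. In the first case apply Lemma~\ref{lem:products} to
the equation $[T][y]^{-\epsilon}=[\alpha]^{-1}$. In the second, apply it to
$[S][y]^\epsilon=[\alpha][D']$ and put $T=D'\setminus S$.

For $G\in\cP_{r'-1}$, the class $\alpha P_TG$ is now represented by a
polynomial of degree at most $\epsilon+r'-1=\rho-2$. Hence
$\Lambda_D(P_TG)=0$, and Lemma~\ref{lem:criterion}~(2) gives
$\dist(u)\le n-k-r'$.
\end{proof}

\section{Exact distances and deep holes}\label{sec:proof}
\subsection{Joining the two ranges of rank}

\begin{proof}[Proof of Theorem~\ref{thm:main} (1) and (2)]
Let $h$ be as in \eqref{eq:h}. By Proposition~\ref{prop:large}, we may assume
that $2\le\rho:=\rho(u)\le h\le4tr\log q$. Then $\Theta\le\Delta$. If
$k\ge n/2$, then $\min\{k,n-k\}=n-k\ge14t^2r=7th$. If $k<n/2$, then
$\min\{k,n-k\}=k\ge28t^2r\log q\ge7th$. Proposition~\ref{prop:small} therefore
gives \eqref{eq:bound} in both parts.

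For the equivalence in (2), note that the hypotheses remain true when $r$ is
decreased. Suppose $\dist(u)=n-k+1-j$. The bound with $j$ in place of $r$
gives $\rho(u)\le j$. Since $\dist(u)>j$, Lemma~\ref{lem:dichotomy} gives
$\rho(u)\ge j$. Conversely, suppose $\rho(u)=j\ne\dist(u)$. Then
$\dist(u)\ge n-k+1-j$ by the same lemma. The reverse inequality is the bound
with $j-1$ in place of $r$, and it is trivial for $j=1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:poly}]
The lower bound follows by counting roots. If \eqref{eq:key} holds with
$j<q-k-m$, then $Bf_u=A$ as polynomials, and so $j\ge m+1$. Thus
$\rho(u)\ge\min\{m+1,q-k-m\}$. Apply Theorem~\ref{thm:main}~(2) with the
minimum in \eqref{eq:poly} in place of $r$, unless that minimum is zero.
\end{proof}

\subsection{The remaining dimensions}
We use three published results. An \emph{arc} in $\PG(a,q)$ is a set of points
any $a+1$ of which are independent.
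\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item Let $D\subseteq\F_q$ and $\lfloor(q-1)/2\rfloor\le k\le n-2$. Unless $q$
is even and $k=n-3$, the deep holes are the words \eqref{eq:standard}
(Kaipa~\cite[Theorem~1]{Kaipa}).
\item For odd $q$, an arc in $\PG(2,q)$ with more than $q-\sqrt q/4+7/4$
points lies on a conic (Segre; see \cite[Chapter~10]{Hirschfeld}).
\item For $q=2^e>2$, an arc in $\PG(3,q)$ with more than $q-\sqrt q/2+9/4$
points lies in an arc of size $q+1$ (Storme--Thas~\cite{ST}). Every such arc
is projectively equivalent to
\[
 K_\omega=\{(1:s:s^\omega:s^{\omega+1}):s\in\F_q\}\cup\{(0:0:0:1)\},
\]
where $\omega=2^i$, $1\le i<e$ and $\gcd(i,e)=1$ (Casse--Glynn~\cite{CG}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main} (3)]
The words \eqref{eq:standard} are deep holes, by counting roots. A word of
rank at most one is either of this form or within distance one of the code.
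It therefore suffices to show that a deep hole $u$ has $\rho(u)\le1$.

Take $r=1$ and $t=10$. For $q\ge10^{22}$ we have $\Delta\le q/10$ and
$10^6\log^2q+3<\sqrt q/20$. Part (2) applies if $k\ge10^6\log^2q$ and
$n-k\ge1400$, and (a) applies if $n-k<1400$. We may thus assume
$k<10^6\log^2q$, so that $n-k>q-\sqrt q/4+3$.

We project to a low dimension, as in \cite{Fan,CH}. Let $k_0=2$ for odd $q$
and $k_0=3$ for even $q$. Choose $T\subseteq D$ of size $k-k_0$, let $I_T$
interpolate $u$ on $T$ with $\deg I_T<|T|$, and put $v=(u-I_T)/P_T$ on
$D\setminus T$. If $g\in\cP_{k_0-1}$ agreed with $v$ at $k_0+1$ points, then
$I_T+P_Tg$ would agree with $u$ at $k+1$ points. Consequently the points
\[
 (1:x:\cdots:x^{k_0-1}:v(x))\quad(x\in D\setminus T),\qquad V=(0:\cdots:0:1)
\]
form an arc in $\PG(k_0,q)$ of size greater than $n-k$. We claim that $Bv=A$
on $D\setminus T$ for some $0\ne B\in\cP_1$ and $A\in\cP_{k_0}$. For odd $q$,
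this is the equation of the conic through $V$ supplied by (b).

For even $q$, the arc lies in a copy $K$ of some $K_\omega$. The group
$\mathrm{GL}_2(\F_q)$ acts transitively on $K_\omega$, through the tensor
product of the natural representation with its $\omega$-twist. In suitable
coordinates, the projection of $K\setminus\{V\}$ from $V$ is therefore
$\{(1:s:s^\omega)\}$. More than $q/2$ of these points lie on a conic. If
$4\le\omega\le q/4$, the exponents $0,1,2,\omega,\omega+1,2\omega$ are
distinct and at most $q/2$, so this is impossible. Hence $\omega=2$ or
$\omega=q/2$, and in either case $K$ is a twisted cubic. Its projection from
$V$ is the conic $(1:X:X^2)$, so $K$ has a parametrization
$(B:XB:X^2B:A)$ with $B\in\cP_1$ and $A\in\cP_3$. This proves the claim.

Thus $Bu=A_T$ on $D\setminus T$, where $A_T=BI_T+P_TA\in\cP_k$. The form $B$
has no zero in $D\setminus T$. Indeed, such a zero would be a zero of $A_T$,
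and $A_T/B$ would be a codeword agreeing with $u$ at more than $k$ points.
Repeat the construction with $T'$ disjoint from $T$, obtaining $B'u=A_{T'}$
on $D\setminus T'$. The polynomial $B'A_T-BA_{T'}\in\cP_{k+1}$ has at least
$n-2k>k+1$ zeros, so it vanishes. Since $B'$ has no zero on $T$, it follows
that $Bu=A_T$ on $T$ as well. Hence $\rho(u)\le1$.
\end{proof}

\section{The case \texorpdfstring{$k=2$}{k=2}}\label{sec:two}
Let $q=2^e$, $D=\F_q$ and $k=2$. Write $a\preceq b$ if every nonzero binary
digit of $a$ is also a digit of $b$. For even $d\ge4$, define
\[
 \cB:=\{b\ge1\text{ odd}:b-1\preceq bd\},\qquad
 \cT:=\{\lfloor\log_2(bd)\rfloor:b\in\cB\},\qquad L:=\lfloor\log_2d\rfloor.
\]
These depend only on $d$.

\subsection{An obstruction from the leading coefficient}

\begin{lemma}[Digit obstruction]\label{lem:digit}
If $u$ is a deep hole and $d=\deg f_u\ge5$, then $d$ is even and $e\notin\cT$.
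\end{lemma}
\begin{proof}
The graph of $f_u$ and the vertical point at infinity form an oval. Its
nucleus lies on the line at infinity, which is a tangent. Subtracting a
linear term from $f_u$, we obtain a permutation $f$ such that
$x\mapsto f(x)+ax$ is two-to-one onto its image for every $a\ne0$. We recall
Glynn's condition~\cite{Glynn}:
\begin{equation}\label{eq:glynn}
 \sum_{x\in\F_q}f(x)^bx^c=0\qquad(1\le b\le q-2,\ c\preceq q-1-b).
\end{equation}
For $c=0$ this holds because $f$ is a permutation. For $c>0$, the polynomial
$\sum_x(f(x)+ax)^{b+c}$ in $a$ has degree at most $q-1$ and vanishes on
$\F_q^\times$. It is thus a scalar multiple of $1+a^{q-1}$. Its coefficient of
$a^c$ is the sum in \eqref{eq:glynn}, since $\binom{b+c}c$ is odd.

The sum of a polynomial over $\F_q$ is the sum of its coefficients at the
positive multiples of $q-1$. Taking $b=1$ and $c$ even in \eqref{eq:glynn}
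shows that all exponents in $f$ are even. In particular $d$ is even.

Suppose that $b\in\cB$ and $q\le bd\le2q-2$. Then $b<q/2$, and
$b-1\preceq bd-q$. As $bd-q$ is even, $b\preceq bd-q+1$. Hence
$c:=2(q-1)-bd$ satisfies $c\preceq q-1-b$. The polynomial $f^bX^c$ has
degree $2(q-1)$ and only even exponents. Its sum over $\F_q$ is therefore its
leading coefficient, contrary to \eqref{eq:glynn}.
\end{proof}

We build members of $\cB$ one digit at a time. If $b\in\cB$ and $b<2^i$, call
$c=\lfloor bd/2^i\rfloor$ a \emph{state at level $i$}. The only state at
level $1$ is $d_0:=d/2$. Adding $2^i$ to $b$ does not change the digits of
$bd$ in positions $0,\ldots,i$. Hence $b+2^i\in\cB$ if and only if $c$ is
odd. The digit $0$ in position $i$ leads to the state $\lfloor c/2\rfloor$ at
level $i+1$. The digit $1$ is allowed when $c$ is odd, and it leads to
$(c-1)/2+d_0$.

If $d\equiv2\pmod4$, every odd state $c$ has exactly one odd successor. It is
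reached by the digit $1$ if $c\equiv1\pmod4$, and by the digit $0$ if
$c\equiv3\pmod4$.

\begin{lemma}[The semigroup $\cT$]\label{lem:semigroup}
The set $\cT$ contains $L$ and is closed under addition. If
$d\equiv2\pmod4$, it contains $x$ or $x+1$ for every integer $x\ge L$.
\end{lemma}
\begin{proof}
The element $b=1$ gives $L\in\cT$. Let $b,b'\in\cB$ give $i,i'\in\cT$. Then
$b<2^i$ and $bd<2^{i+1}$, while $2^{i+1}$ divides $2^ib'd$. So the digits of
$(b+2^ib')d$ are those of $bd$ together with those of $2^ib'd$. They include
the digits of $b-1$, $2^i$ and $2^i(b'-1)$. Thus $b+2^ib'\in\cB$, and this
element gives $i+i'$.

If $d\equiv2\pmod4$, there is an odd state at every level. For each $i\ge0$
there is therefore a $b\in\cB$ with $2^i\le b<2^{i+1}$, and it gives $L+i$ or
$L+i+1$.
\end{proof}

\subsection{Degrees congruent to \texorpdfstring{$2$ modulo $4$}{2 modulo 4}}

\begin{proposition}[Large elements of $\cT$]\label{prop:T}
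If $d\equiv2\pmod4$ and $d\ge10$, then $\cT$ contains every even $e\ge2L$ and
every $e\ge2L+4$.
\end{proposition}
\begin{proof}
Suppose that $e\ge2L$ and $e\notin\cT$. For $L\le x<e-L$, one of $e-x-1$ and
$e-x$ lies in $\cT$, so $x$ and $x+1$ cannot both lie in $\cT$. Therefore
$\cT\cap[L,e-L]$ consists of $L,L+2,L+4,\ldots$. Since $e-L\notin\cT$, the
integer $e$ is odd. This proves the first assertion.

Assume now that $e\ge2L+5$, so that $L+1,L+3,L+5\notin\cT$. Put
$\nu=d/2^L\in(1,2)$. No $b\in\cB$ has
$b\nu\in[2,4)\cup[8,16)\cup[32,64)$. We use this five times.
\begin{itemize}[leftmargin=2.2em]
\item Since $3\in\cB$, we have $\nu\ge4/3$.
\item Then $7\notin\cB$, which excludes $d\equiv2\pmod8$.
\item As $d\equiv6\pmod8$, we have $5\in\cB$, and so $\nu<8/5$.
\item Then $9\notin\cB$, which excludes $d\equiv14\pmod{16}$.
\item Also $29\notin\cB$. This excludes $d\equiv22\pmod{32}$, because
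$29\cdot22\equiv30\pmod{32}$ and $28\preceq30$.
\end{itemize}
Thus $d_0\equiv3\pmod{16}$. Put $I=e-L$. Since $4/3\le\nu<8/5$ and
$e\notin\cT$,
\begin{equation}\label{eq:window}
 \cB\cap\bigl[\tfrac342^I,\tfrac542^I\bigr]=\varnothing.
\end{equation}

For $a\in\{1,3\}$, let $\mathsf H_a(i)$ be the assertion that all odd states
at level $i$ are congruent to $a$ modulo $4$. A state congruent to $1$ at
level $I-2$ would allow the digit $1$ in both positions $I-2$ and $I-1$,
contrary to \eqref{eq:window}. Hence $\mathsf H_3(I-2)$ holds. For the same
reason, every $b$ giving an odd state at level $I-1$ has digit $0$ in
position $I-2$. If this state were congruent to $3$, we could append the
digits $0$ and $1$ in positions $I-1$ and $I$, again contrary to
\eqref{eq:window}. Hence $\mathsf H_1(I-1)$ holds.

We show that this alternation continues down to level $1$. Let $c$ be an odd
state at level $i$ and put $y=(c-1)/2$. Its successors are $y$ and $y+d_0$.

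First, $\mathsf H_3(i+1)$ and $\mathsf H_1(i+2)$ imply $\mathsf H_1(i)$.
Indeed, if $c\equiv3\pmod4$, then $y$ is odd, so $y\equiv3\pmod4$. Both
$(y-1)/2$ and $(y+d_0)/2$ are then odd states at level $i+2$. They differ by
$(d_0+1)/2\equiv2\pmod4$, a contradiction.

Second, $\mathsf H_1(i+1)$, $\mathsf H_3(i+2)$ and $\mathsf H_1(i+3)$ imply
$\mathsf H_3(i)$. The last two assumptions show that all odd states at level
$i+2$ are congruent to $3$ modulo $8$. If $c\equiv1\pmod4$, then $y+d_0$ is
odd, so $y+d_0\equiv1$ and $y\equiv2\pmod4$. Both $y/2$ and
$(y+d_0-1)/2+d_0$ are then odd states at level $i+2$. They differ by
$(3d_0-1)/2\equiv4\pmod8$, a contradiction.

Let $c_1=d_0$, and let $c_{i+1}$ be the odd successor of $c_i$. We have shown
that $c_1,\ldots,c_{I-1}$ alternate between $3$ and $1$ modulo $4$, beginning
with $3$ and ending with $1$. Hence $I$ is odd, and
$c_{i+2}=(c_i-3)/4+d_0$ for odd $i\le I-2$. The integers $w_i=3c_i-4d_0+3$
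satisfy $w_1=3-d_0$ and $w_{i+2}=w_i/4$ for these $i$. So $2^{I-1}$ divides
$d_0-3$. This is impossible, since $0<d_0-3<2^L\le2^{I-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(1) Lemma~\ref{lem:digit} excludes odd $m$. The case $m=4$ holds over every
field by \cite[Theorem~1.1~(3)]{Fan}. Otherwise $d=m+2\equiv2\pmod4$,
$d\ge10$ and $m\ge2^L$. Then $q>8m^2$ gives $e\ge2L+4$, and $q>m^2/2$ gives
$e\ge2L$. Apply Proposition~\ref{prop:T} and Lemma~\ref{lem:digit}.

(2) Let $L\ge8w+2$, and choose an even $d\in[2^L,2^{L+1})$ uniformly. Its
digits in positions $1,\ldots,L-1$ are independent. Except with probability
$2^{1-w}$, we have $d(1+2^{-w})<2^{L+1}$. In that case every nonzero digit of
$d$ in a position $i\ge w$ gives $1+2^i\in\cB$ and $L+i\in\cT$. Hence
$2L+x\in\cT$ whenever $x=i+i'$ for two such positions.

For $4w\le x<4w+L$, there are at least $\min\{x/4,L/4\}$ pairs
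$w\le i<i'\le L-1$ with $i+i'=x$, and these pairs are disjoint. The
probability that, for some such $x$, no pair consists of two nonzero digits is
at most
\[
 \sum_{x\ge4w}(3/4)^{x/4}+L(3/4)^{L/4}\le15(3/4)^w+o(1)\qquad(L\to\infty).
\]
Outside a proportion $17(3/4)^w+o(1)$ of the even $d$, the set $\cT$ thus
contains $L$ consecutive integers starting at $2L+4w$. By
Lemma~\ref{lem:semigroup} it contains all larger integers. Since
$m=d-2\ge2^{L-1}$, the condition $q\ge4^{2w+1}m^2$ gives $e\ge2L+4w$, and
Lemma~\ref{lem:digit} applies. There are $2^{L-1}$ even $d$ for each $L$, so
summing over $L$ gives the density bound.

(3) This is a known form of a translation hyperoval. As $\gcd((e+1)/2,e)=1$,
the points $(z^m:z:1)$, together with $(1:0:0)$ and $(0:1:0)$, form a
hyperoval, and $z\mapsto z^{1-m}$ permutes $\F_q^\times$. From
$m^2\equiv2\pmod{q-1}$ we get $(1:x:x^{m+2})=(z^m:z:1)$ for $x=z^{1-m}$.
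Hence no three points of the graph of $X^{m+2}$ are collinear.
\end{proof}

\section{Consequences and limitations}\label{sec:limits}
For $2j\le n-k$, exactly $q^{2j}$ cosets of the code have rank at most $j$.
By Lemma~\ref{lem:criterion}~(1), this is the known count of sequences of
length $n-k$ that satisfy a nontrivial linear recursion of degree at most
$j$; see Elkies~\cite{Elkies}.

\begin{corollary}[Coset weights]\label{cor:count}
Under the hypotheses of Theorem~\ref{thm:main}~(2), for $1\le j\le r$ the
number of cosets of weight $n-k+1-j$ is
\[
 (q^2-1)q^{2j-2}-\binom nj(q-1)^j.
\]
\end{corollary}
\begin{proof}
The first term counts the cosets of rank $j$. The second counts the cosets of
weight $j$, all of which have rank $j$ by Lemma~\ref{lem:dichotomy}.
\end{proof}

In particular, suppose that $n=q+1$ and that these hypotheses hold with
$r=2$. The deep holes of the projective code are then the words of rank two
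and distance greater than two, and they form $q(q-1)(q+1)^2/2$ cosets. Zhang,
Wan and Kaipa~\cite{ZWK} classified the deep holes of projective codes of
redundancy at most four.

The following examples show how far the hypotheses of
Theorem~\ref{thm:main} can be relaxed. In the first two, $q=q_0^2$ and
$\theta\in\F_q\setminus\F_{q_0}$.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item \emph{Part (1) fails for $n=\sqrt q$.} Let $D=\F_{q_0}$. For every
$v:D\to\F_{q_0}$, the word $X^k+\theta v$ is a deep hole, as one sees from
its first component in the basis $1,\theta$. These words fill $q_0^{n-k}$
cosets. If $n-k>8$, one of them has rank at least three.

\item \emph{Part (2) fails for $r=\sqrt q+1$.} Let $D=\F_q$,
$q-k\ge2r+1$ and $f_u=X^{k+r}+\theta X^k$, so that $\rho(u)=r+1$. If $u$
agreed with a codeword on a set $S$ of size $k+r$, Newton's identities would
give $\sum_{x\in S}x^{q_0+1}=-\theta$. But the left side lies in $\F_{q_0}$.

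\item \emph{Part (2) fails for $n=(q-1)/2$.} Let $q$ be odd, let $D$ be the
set of nonzero squares, and let $k<n-2$. The word $X^k+a/X$ has rank two for
$a\ne0$. Any $k+1$ agreement points have product $(-1)^{k+1}a$. So the word
is a deep hole when this element is a nonsquare.

\item \emph{The dimension must exceed $r/(2\log q)$.} Let $D=\F_q$,
$r\ge\max\{6,2k\log q\}$ and $q-k\ge2r+4$. The proportion of words that
satisfy \eqref{eq:bound} is at most
$\binom q{k+r}q^{-r}\le q^k/r!\le1/2$. More than half of all words have rank
at least $r+2$.
\end{enumerate}
With $t=\lceil\log q\rceil$, the first three thresholds are attained up to a
power of $\log q$, or up to a term of lower order in the case of $q/2$. The
bound on $k$ is then also optimal in its dependence on $r$, up to a power of
$\log q$.

Two natural statements remain unproved. The first is
Theorem~\ref{thm:main}~(2) for $D=\F_q$ with a lower bound on $k$ that
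depends only on $r$. For $r=1$ this follows from Fang's theorem, but our test
array grows with $q$. The second is that, for $k=2$, $m\ge3$ and $q>m^2/2$,
the only deep holes are the Segre and Frobenius families of \cite{Fan}.
Theorem~\ref{thm:two} proves this up to a factor $16$ when
$m\not\equiv2\pmod4$, and up to any factor tending to infinity for almost all
$m$. For the remaining $m$, the quartic bound of \cite{CS} is not improved
here.

\end{document}
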